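\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{claim}[thr]{Claim}
\newtheorem{con}[thr]{Conjecture}
\theoremstyle{remark}
\newtheorem{remr}[thr]{Remark}
\numberwithin{equation}{section}

\def\Mat{\operatorname{Mat}}
\def\GL{\operatorname{GL}}
\def\im{\operatorname{im}}
\def\tr{\operatorname{tr}}
\def\F{\mathbb{F}}
\def\C{\mathcal{C}}
\def\M{\mathcal{M}}

\begin{document}

\title[Matrix sizes with commuting graphs of maximal diameter]{The sizes of matrix rings with \\ commuting graphs of maximal diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C50, 15A27, 12F05, 11S15}
\keywords{Commuting graph, field extension, $p$-adic field, matrix theory}

\begin{abstract}
If the commuting graph of the ring of $n\times n$ matrices over a field is connected, then its diameter is at most six, and it is less than six when $n$ is prime or $n=4$. We show that diameter six is attained for every other $n\geqslant3$, with the possible exception of $n=9$. We also compute the diameter for every $p$-adic field and every $n\neq9$.
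\end{abstract}

\maketitle

\section{Introduction}

Commuting graphs have been studied for groups, semigroups and rings, and one of the first questions about such a graph is how large its diameter can be. This paper treats the algebra $\Mat_n(\F)$ of $n\times n$ matrices over a field $\F$, where $n\geqslant3$. Its commuting graph $\Gamma(\F,n)$ has the non-scalar matrices as vertices, and two vertices are adjacent when they commute. Akbari, Mohammadian, Radjavi and Raja~\cite{AMRP} showed that the diameter of $\Gamma(\F,n)$ is four, five or six whenever the graph is connected. They expected the last value never to occur.

\begin{con}\cite[Conjecture~5]{AMRP}\label{Con}
No connected graph $\Gamma(\F,n)$ has diameter six.
\end{con}

This is true over all fields if $n$ is prime or $n=4$, see~\cite{ABM,DKKO}. Shitov~\cite{Sh16} disproved the conjecture for $n=3p$, where $p\geqslant73$ is prime, using a specially constructed field of characteristic three. Dol\v{z}an, Kokol Bukov\v{s}ek and Kuzma~\cite{DKK} found connected components of diameter six over $\mathbb{Q}$. Building on their work, Morrison~\cite{Mor} proved that $\Gamma(\mathbb{Q}_2,2q)$ has diameter six for primes $q\geqslant7$, which answered a question from~\cite{Sh18}. To our knowledge, these are all the sizes for which counterexamples were known. We decide every size but one.

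\begin{thr}\label{ThrSizes}
For every composite $n\notin\{4,9\}$, there is a field $\F$ of characteristic zero such that $\Gamma(\F,n)$ is connected and has diameter six.
\end{thr}

Morrison also determined when $\Gamma(\mathbb{Q}_p,n)$ is connected and bounded its diameter in several cases. He named $(p,n)=(2,6),(2,10),(3,15)$ as candidates for diameter six, and he left open whether diameter five occurs infinitely often. Our second result confirms the three candidates and gives infinitely many graphs of diameter five.

\begin{thr}\label{ThrLocal}
Let $\F$ be a finite extension of $\mathbb{Q}_p$. The graph $\Gamma(\F,n)$ is disconnected if and only if $n$ is a prime or a power of $p$. If it is connected and $n\neq9$, then its diameter is

\noindent (1) four, if $n$ is even and $p$ is odd;

\noindent (2) six, if $n=\ell^2$ for a prime $\ell\geqslant5$, or $n=\ell p^j$ for a prime $\ell>p^j$;

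\noindent (3) five, in all other cases.

\noindent For $n=9$ and $p\neq3$, the diameter is five or six.
\end{thr}

Both results are governed by one invariant. For a finite extension $L\neq\F$ of $\F$, let $\mu(L)$ be the least degree of a field $K$ with $\F\varsubsetneq K\subseteq L$. Let $\mu(\F,n)$ be the maximum of $\mu(L)$ over all $L$ of degree $n$, and put $\mu(\F,n)=1$ if there is no such $L$. By~\cite[Theorem~6]{ABM}, the graph $\Gamma(\F,n)$ is connected if and only if $\mu(\F,n)<n$.

\begin{thr}\label{ThrGeneral}
Let $\F$ have characteristic zero, and assume $\mu=\mu(\F,n)<n$. The diameter of $\Gamma(\F,n)$ is four if and only if $\mu\leqslant2$. It is five if $3\leqslant\mu<\sqrt n$, and it is six if $\mu\geqslant\sqrt{3n}$ and $n>12$.
\end{thr}

We do not know whether Conjecture~\ref{Con} holds for $n=9$. In Section~2, we construct the fields needed for Theorem~\ref{ThrSizes} and study $\mu$ for $p$-adic fields. In Section~3, we reduce the three theorems to three claims about matrices. These claims are proved in Sections~4--6.

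\section{The fields}

All fields in the rest of the paper have characteristic zero. A finite extension $K\neq\F$ of $\F$ is \textit{minimal} if no field lies strictly between $\F$ and $K$. We begin with a lemma on the wreath product $C_\ell\wr A_a=(\mathbb{Z}/\ell)^a\rtimes A_a$.

\begin{lem}\label{LemGroup}
Let $\ell$ be a prime, and assume that $a\geqslant2\ell+2$ or $(\ell,a)=(2,4)$. Then $G=C_\ell\wr A_a$ has no maximal subgroup of index $\ell a$.
\end{lem}

\begin{proof}
Let $H$ be such a subgroup, and put $B=(\mathbb{Z}/\ell)^a$. If $H\supseteq B$, then $A_a$ has a subgroup of index $\ell a$, which is impossible for $a=4$. For $a\geqslant6$, a proper subgroup of $A_a$ of index less than $\binom a2$ has index $a$, apart from the index $10$ for $a=6$ and the index $15$ for $a=7,8$; see~\cite[Theorem~5.2A]{DM}. Since $\ell a<\binom a2$, we again get a contradiction.

Therefore $HB=G$, and $H\cap B$ is a maximal $A_a$-submodule of $B$ of index $\ell a$. Suppose a submodule contains a non-constant vector. Subtracting its image under a suitable $3$-cycle, we get a non-zero vector with zero sum supported on at most three coordinates. If $(\ell,a)=(2,4)$, this is a vector $e_i-e_j$; if $a\geqslant6$, one more such subtraction gives a non-zero multiple of some $e_i-e_j$. So the submodule contains all vectors with zero sum. Hence a maximal submodule either has index $\ell$, or consists of the constant vectors, and the latter requires $\ell\nmid a$. In the second case the index is $\ell^{a-1}$, which differs from $\ell a$.
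\end{proof}

\begin{thr}\label{ThrField}
Let $\ell,a$ be as in Lemma~\ref{LemGroup}, and let $n=\ell a$. There are fields $k\subset K\subset L$ with $[K:k]=a$ and $[L:k]=n$ such that $k$ has no minimal extension of degree $n$, and $K$ is the only field strictly between $k$ and $L$. The Laurent series fields $k((\varepsilon))\subset K((\varepsilon))\subset L((\varepsilon))$ have the same properties.
\end{thr}

\begin{proof}
The group $G$ acts on $n$ points divided into $a$ fibers of size $\ell$. A block of imprimitivity that meets two fibers is a union of fibers, and $A_a$ is primitive, so the fibers are the only non-trivial blocks. Thus exactly one subgroup lies strictly between a point stabilizer and $G$, and it has index $a$.

Let $G$ act on $N=\mathbb{Q}(x_1,\ldots,x_n)$ by permuting the variables, and let $k_0$ be the fixed field. Among the subfields $k$ of $\overline N$ with $k\cap N=k_0$, choose a maximal one. The extension $Nk\supset k$ is Galois with group $G$, which gives $K$ and $L$. If $M$ is a minimal extension of $k$, then $M\cap N\neq k_0$, so that $M=(M\cap N)k\subseteq Nk$. Therefore $M$ corresponds to a maximal subgroup of $G$, and $[M:k]\neq n$ by Lemma~\ref{LemGroup}.

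A minimal extension of $k((\varepsilon))$ is either unramified or totally ramified. In the first case it is $M((\varepsilon))$ with $M$ minimal over $k$. In the second case it is generated by a root of a uniformizer, so it has prime degree. In neither case is the degree $n$. Finally, the fields between $k((\varepsilon))$ and $L((\varepsilon))$ are unramified, so they correspond to the fields between $k$ and $L$.
\end{proof}

For the rest of this section, $\F$ is a finite extension of $\mathbb{Q}_p$ with uniformizer $\pi$ and residue field of order $q$. We write $U_f$ for the unramified extension of $\F$ of degree $f$, and we refer to~\cite{Serre} for basic facts on ramification.

\begin{lem}\label{LemWild}
Let $P>1$ be a power of $p$, and let $f\geqslant1$. There is an extension $L$ of $U_f$ of degree $P$ such that every field $M$ with $\F\subseteq M\varsubsetneq L$ lies in $U_f$.
\end{lem}

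\begin{proof}
Let $u\in U_f$ be a unit whose residue generates the residue field of $U_f$ over that of $\F$. Put $L=U_f(\alpha)$, where $\alpha$ is a root of the Eisenstein polynomial $h=t^P+u\pi t+\pi$. The element $h'(\alpha)=P\alpha^{P-1}+u\pi$ has valuation $P$ in $L$, so the different of $L\supset U_f$ has exponent $P$. A tower of two wildly ramified steps of degrees $P_1,P_2$ with $P_1P_2=P$ would give an exponent of at least $P_1+P_1P_2$. Hence $L$ is minimal over $U_f$.

Suppose $\F\subseteq M\subseteq L$ and $M\not\subseteq U_f$. Then $MU_f=L$, so $M$ is totally ramified of degree $P$ over $M_0=M\cap U_f$. A uniformizer $\beta$ of $M$ is a uniformizer of $L$, and it has the same minimal polynomial $g$ over $M_0$ and over $U_f$. Therefore
$$c=\pi^{-1}N_{L/U_f}\bigl(g'(\beta)/\beta^{P-1}\bigr)\in M_0.$$
Write $\beta=c_0+c_1\alpha+\ldots+c_{P-1}\alpha^{P-1}$, where the $c_i\in U_f$ are integral, $\pi\mid c_0$, and $c_1$ is a unit. The quotient $\beta/\alpha$ has the same residue as $c_1$, and so does $(\beta-\beta')/(\alpha-\alpha')$ for each conjugate $\alpha'\neq\alpha$ over $U_f$ and the corresponding conjugate $\beta'$. So the ratio of $g'(\beta)/\beta^{P-1}$ to $h'(\alpha)/\alpha^{P-1}$ has residue $1$, and $c$ has the same residue as $\pm u^P$. This residue generates the residue field of $U_f$ over that of $\F$, which gives $M_0=U_f$ and $M=L$.
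\end{proof}

\begin{thr}\label{ThrMu}
We have $\mu(\F,n)=n$ if and only if $n$ is a prime or a power of $p$. For all other $n$, the following hold.

\noindent (1) If $n$ is even and $p$ is odd, then $\mu(\F,n)=2$; otherwise $\mu(\F,n)\geqslant3$.

\noindent (2) If $n=\ell^2$ or $n=\ell p^j$ with $p^j<\ell$, where $\ell$ is prime, then $\F$ has an extension of degree $n$ whose only minimal subextension is $U_\ell$.

\noindent (3) If $n$ is not of the form given in (2), then $\mu(\F,n)<\sqrt n$.
\end{thr}

\begin{proof}
If $n$ is prime, then $U_n$ is minimal; if $n$ is a power of $p$, we apply Lemma~\ref{LemWild} with $f=1$. Now let $n$ be of neither form, and let $L$ have degree $n$. Denote by $f$ its residue degree and by $e$ the part of its ramification index prime to $p$. Then $ef>1$, and $L$ contains $U_f(\sqrt[e]{u\pi})$ for some $u$ with $u^{q^f-1}=1$. For a prime $r$, we observe that $L$ has a subfield of degree $r$ over $\F$ whenever
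\begin{equation}\label{eqTame}
r\mid f,\qquad\mbox{or}\qquad r\mid e\ \mbox{ and }\ r\nmid(q^f-1)/(q-1).
\end{equation}
Indeed, in the second case $u=u_0u_1^r$ with units $u_0\in\F$ and $u_1\in U_f$, so $L$ contains an $r$th root of $u_0\pi$. Some prime always satisfies~\eqref{eqTame}, so $\mu(L)<n$.

If $n$ is even and $p$ is odd, then $r=2$ satisfies~\eqref{eqTame}. If $n$ is odd, then $\mu(L)\geqslant3$. If $p=2$ and $n=fP$, where $f$ is odd and $P>1$ is a power of two, then the field of Lemma~\ref{LemWild} has no quadratic subextension. This proves (1). For (2), we take $U_{\ell^2}$ or the field of Lemma~\ref{LemWild} with $f=\ell$.

To prove (3), assume $\mu(L)\geqslant\sqrt n$ and let $\ell$ be a prime satisfying~\eqref{eqTame}. Then $n=\ell m$ with $m\leqslant\ell$, and we may assume $m<\ell$. No prime $r$ dividing $m$ satisfies~\eqref{eqTame}, because $r<\sqrt n$. Hence $f\in\{1,\ell\}$, so every prime divisor of $(q^f-1)/(q-1)$ equals $\ell$ or is congruent to $1$ modulo $\ell$. Since $r<\ell$, we get $r\nmid e$ and $r\nmid f$, which forces $r=p$. So $m$ is a power of $p$.
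\end{proof}

\section{The matrices}

We write $\C(A)$ and $\C(K)$ for the centralizers of a matrix $A$ and of a subfield $K\supseteq\F$ of $\Mat_n(\F)$. We will use two results of~\cite{AMRP}: a connected graph $\Gamma(\F,n)$ has diameter between four and six, and any two non-scalar idempotents are at distance at most two (Theorem~11 there).

A non-scalar matrix $A$ is of \textit{split type} if $A^2=A$ or $A^2=0$, and of \textit{field type} if $\F[A]$ is a field. For every non-scalar $A$, the algebra $\F[A]$ contains a matrix of one of these types. The upper bounds in the next lemma are essentially those of~\cite{DKKO,Mor}; we give a proof that applies to our fields.

\begin{lem}\label{LemUpper}
The diameter of $\Gamma(\F,n)$ is at most four if $\mu(\F,n)\leqslant2$, and at most five if $\mu(\F,n)<\sqrt n$.
\end{lem}

\begin{proof}
Call a matrix \textit{quadratic} if its minimal polynomial has degree two. If $N\neq0=N^2$ and $E$ is a projection onto $\im N$, then $(N+tE)^2=t(N+tE)$. So over $\overline\F$ every quadratic matrix lies in the Zariski closure of the set of matrices $\lambda I+\nu E$ with $E$ a non-scalar idempotent. The condition $\dim(\C(A)\cap\C(B))\geqslant2$ is closed and does not depend on the ground field. It holds for idempotents, so any two quadratic matrices are at distance at most two.

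Call a vertex \textit{near} if it commutes with a quadratic matrix; two near vertices are at distance at most four. A vertex $A$ is near unless $\F[A]$ is a field of degree $n$, because a subfield of smaller degree commutes with a non-scalar idempotent. If $\mu(\F,n)\leqslant2$, then all vertices are near.

If $\mu(\F,n)<\sqrt n$, then every vertex commutes with a near one, so it remains to consider vertices $A_1,A_2$ that are both not near. Choose subfields $K_i\neq\F$ of $\F[A_i]$ of degrees less than $\sqrt n$, and a vector $v\neq0$. The span of $K_1K_2v$ is a proper $K_1$-subspace, so it is killed by some $S\in\C(K_1)$ with image $K_1v$. Likewise, some $T\in\C(K_2)$ with image $K_2v$ kills $K_2K_1v$. Then $ST=TS=0$, and we get a path of length five through a generator of $K_1$, the matrices $S$ and $T$, and a generator of $K_2$.
\end{proof}

We say that $X\in\GL_n(\F)$ \textit{separates} subfields $K_1$ and $K_2$ if there are no non-scalar $S\in\C(K_1)$ and $T\in\C(K_2)$ such that $S$ commutes with $XTX^{-1}$. Since $S$ and $T$ can be replaced by polynomials in them, it suffices to check this for matrices of split or field type.

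A property holds for \textit{generic} $X$ if it holds whenever a certain non-zero polynomial over $\overline\F$ does not vanish at $X$. Finitely many such properties can be satisfied at once. If $\F$ is $p$-adic, that is, a finite extension of $\mathbb{Q}_p$, they can be satisfied within any non-empty $p$-adically open set.

\begin{claim}\label{ClaGeneric}
Let $K_1,K_2\subset\Mat_n(\F)$ be subfields of degrees $a,b<n$.

\noindent (1) If $a,b\geqslant3$, then $\C(K_1)\cap X\C(K_2)X^{-1}=\F$ for generic $X$.

\noindent (2) If $a,b\geqslant\sqrt{3n}$ and $n>12$, then a generic $X$ separates $K_1$ and $K_2$.
\end{claim}

\begin{claim}\label{ClaLocal}
Let $\F$ be $p$-adic, and let $K\subset\Mat_{am}(\F)$ be unramified of prime degree $a\geqslant5$, where $2\leqslant m\leqslant a$. Then some $X$ separates $K$ from itself.
\end{claim}

\begin{claim}\label{ClaTwo}
Let $K\subset\Mat_{2a}(\F)$ be a subfield of degree $a$. Assume that either

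\noindent (i) $\F=k((\varepsilon))$ and $K\cong K_0((\varepsilon))$, where $K_0$ is minimal over $k$ and $a\geqslant4$, or

\noindent (ii) $\F$ is $p$-adic, $K$ is unramified, and $a=3$.

\noindent Then some $X$ separates $K$ from itself.
\end{claim}

We postpone the proofs of the claims and first derive the theorems.

\begin{lem}\label{LemLower}
Let $L=\F[A]\subset\Mat_n(\F)$ be a field of degree $n$, and let $X$ be invertible. If $\C(K_1)\cap X\C(K_2)X^{-1}=\F$ for all minimal subextensions $K_1,K_2$ of $L$, then the distance between $A$ and $XAX^{-1}$ is at least five. If $X$ separates all such $K_1,K_2$, then this distance is at least six.
\end{lem}

\begin{proof}
Consider a walk $A\leftrightarrow M_1\leftrightarrow M_2\leftrightarrow M_3\leftrightarrow M_4\leftrightarrow XAX^{-1}$, in which repetitions are allowed. As $\C(A)=L$, the field $\F[M_1]$ contains a minimal subextension $K_1$ of $L$, and $M_2\in\C(K_1)$. Similarly, $M_3\in X\C(K_2)X^{-1}$ for a minimal $K_2\subseteq L$. So $X$ does not separate $K_1$ and $K_2$. If the distance is at most four, we can also take $M_2=M_3$.
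\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThrGeneral}]
Lemma~\ref{LemUpper} gives the upper bounds. If $\mu\geqslant3$, choose $L=\F[A]$ of degree $n$ with $\mu(L)=\mu$. It has finitely many minimal subextensions. Their degrees are at least $\mu$, and they are less than $n$ because $\mu<n$. Claim~\ref{ClaGeneric} and Lemma~\ref{LemLower} give the lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThrLocal}]
Theorems~\ref{ThrMu} and~\ref{ThrGeneral} give everything except case (2). In that case $n=\ell m$ with $2\leqslant m\leqslant\ell$, and there is a field of degree $n$ whose only minimal subextension is $U_\ell$. Either $\ell\geqslant5$ and Claim~\ref{ClaLocal} applies, or $(\ell,m)=(3,2)$ and Claim~\ref{ClaTwo} applies. We conclude by Lemma~\ref{LemLower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThrSizes}]
If $n=\ell p$ with primes $p<\ell$, we take $\F=\mathbb{Q}_p$; if $n=\ell^2$ with a prime $\ell\geqslant5$, we take $\F=\mathbb{Q}_2$. Both cases are covered by Theorem~\ref{ThrLocal}. Otherwise $n=\ell a$, where $\ell$ is the least prime factor of $n$ and $a$ is composite. Then $a\geqslant\ell^2$, and Theorem~\ref{ThrField} applies. If $n>12$, then $a\geqslant3\ell$, so the field $k$ of that theorem satisfies $\sqrt{3n}\leqslant a\leqslant\mu(k,n)<n$, and we use Theorem~\ref{ThrGeneral}. If $n$ is $8$ or $12$, then $\Gamma(k((\varepsilon)),n)$ is connected, and it has diameter six by Claim~\ref{ClaTwo} and Lemma~\ref{LemLower}.
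\end{proof}

\section{Proof of Claim~\ref{ClaGeneric}}

Dimensions in this section are those of constructible sets over $\overline\F$. To show that a generic $X$ avoids some configuration, it is enough to show that the configurations, with $X$ included in the data, form a set of dimension less than $n^2$. Let $o(A)=n^2-\dim\C(A)$ be the dimension of the similarity class of $A$.

\begin{lem}\label{LemBlock}
Fix a decomposition of $\overline\F^{\,n}$ into $e$ subspaces of dimension $n/e$. The block-diagonal matrices similar to $A$ form a set of dimension at most $o(A)/e$.
\end{lem}

\begin{proof}
We have $\dim\C(A)=\sum_{\lambda,j}d_{\lambda j}(A)^2$, where $d_{\lambda j}$ counts the Jordan blocks of size at least $j$ with eigenvalue $\lambda$. The numbers $d_{\lambda j}$ are additive in direct sums. So if $A$ is similar to $A_1\oplus\ldots\oplus A_e$, the Cauchy--Schwarz inequality gives $\sum_i\dim\C(A_i)\geqslant\dim\C(A)/e$. The orbit of $A_1\oplus\ldots\oplus A_e$ under block-diagonal similarity therefore has dimension $n^2/e-\sum_i\dim\C(A_i)\leqslant o(A)/e$. There are finitely many such orbits.
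\end{proof}

A subfield $K$ of degree $a$ has $a$ common eigenspaces over $\overline\F$, all of dimension $n/a$, and the matrices in $\C(K)$ are block-diagonal with respect to them. So the lemma applies to $\C(K)$ with $e=a$.

\begin{proof}[Proof of Claim~\ref{ClaGeneric}(1)]
If the intersection is not $\F$, then over $\overline\F$ it contains a matrix $S$ of split type. Such matrices form finitely many similarity classes. For each class, the triples $(S,X^{-1}SX,X)$ form a set of dimension at most $o(S)/a+o(S)/b+n^2-o(S)<n^2$.
\end{proof}

\begin{lem}\label{LemFieldType}
Let $K_1,K_2$ have degrees $a,b<n$, and let $\ell$ be the least prime factor of $n$. Assume that
\begin{equation}\label{eqCount}
\frac{n^2}{2ab(n-b)}+\frac{\ell}{(\ell-1)b}<1.
\end{equation}
Then, for generic $X$, no matrix $S\in\C(K_1)$ of field type commutes with $XTX^{-1}$ for a non-scalar $T\in\C(K_2)$.
\end{lem}

\begin{proof}
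A matrix of field type is diagonalizable over $\overline\F$, and it has $e\geqslant\ell$ eigenspaces of equal dimension. Replacing it by a polynomial in it over $\overline\F$, we can make its eigenvalues $1,\ldots,e$. We do this for $S$, and then $o(S)=n^2(1-1/e)$. We can assume that $T$ either has the same form, possibly with another $e$, or is of split type over $\F$. In the latter case its rank $s$ satisfies $b\leqslant s\leqslant n-b$, and $o(T)=2s(n-s)$. In both cases $o(T)\geqslant2b(n-b)$, and only finitely many similarity classes arise.

Fix the classes of $S$ and $T$. By Lemma~\ref{LemBlock}, the pairs $(S,T)$ form a set of dimension at most $o(S)/a+o(T)/b$. For a fixed pair, the same lemma confines $XTX^{-1}\in\C(S)$ to a set of dimension at most $o(T)/e$. The fibers of $X\mapsto XTX^{-1}$ have dimension $n^2-o(T)$. So the triples $(S,T,X)$ form a set of dimension at most
$$n^2+\frac{o(S)}a+\frac{o(T)}b-\frac{o(S)o(T)}{n^2}
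=n^2-\frac{o(S)o(T)}{n^2}\left(1-\frac{n^2}{a\,o(T)}-\frac{n^2}{b\,o(S)}\right),$$
which is less than $n^2$ by~\eqref{eqCount}.
\end{proof}

\begin{lem}\label{LemInvariant}
Let $S$ have rank $r\leqslant n/2$, and let $s\leqslant n/2$. The $S$-invariant subspaces of dimension $s$ have codimension at least $rs-2r^2s^2/n^2$ in the Grassmannian.
\end{lem}

\begin{proof}
Consider the invariant subspaces $W$ with $\dim SW=\rho$. The subspace $SW\subseteq\im S$ depends on $\rho(r-\rho)$ parameters. Once it is fixed, $W/SW$ is a subspace of dimension $s-\rho$ in the space $S^{-1}(SW)/SW$ of dimension $n-r$. So the codimension is at least
$$s(n-s)-\rho(r-\rho)-(s-\rho)(n-r-s+\rho)=rs+\rho(n-2r-2s)+2\rho^2.$$
Since $(n-2r)(n-2s)\geqslant0$, this is at least $rs-4rs\rho/n+2\rho^2\geqslant rs-2r^2s^2/n^2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{ClaGeneric}(2)]
Put $d=\sqrt{3n}>6$. As $b\leqslant n/2$, the left-hand side of~\eqref{eqCount} is at most $n/(ab)+2/b<2/3$, and the same is true with $a$ and $b$ exchanged. By Lemma~\ref{LemFieldType}, we only need to consider $S$ and $T$ of split type. Replacing an idempotent $E$ by $I-E$ if necessary, we assume that their ranks $r$ and $s$ are at most $n/2$. By symmetry, we assume $r\leqslant s$. Note that $r\geqslant a\geqslant d$.

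The subspace $W=\im T$ is a $K_2$-subspace, so over $\overline\F$ it is a sum of subspaces of dimension $s/b$ in the $b$ eigenspaces of $K_2$. Hence the pairs $(S,W)$ lie in a set of dimension at most
$$\frac{2r(n-r)}a+\frac{s(n-s)}b\leqslant\frac{3s(n-s)}d=\frac{ds(n-s)}n.$$
If $S$ commutes with $XTX^{-1}$, then $XW$ is $S$-invariant. By Lemma~\ref{LemInvariant}, for fixed $(S,W)$ this is a condition on $X$ of codimension at least
$$rs-\frac{2r^2s^2}{n^2}\geqslant\frac{rs(n-s)}n\geqslant\frac{ds(n-s)}n.$$
Equality in both places would mean $r=n/2=d$, that is, $n=12$. So the triples $(S,W,X)$ form a set of dimension less than $n^2$.
\end{proof}

\section{Proof of Claim~\ref{ClaLocal}}

In the range of this claim, dimension counts alone need not exclude pairs of split type, so we exclude them by an explicit choice of $X$. Let $\F$ be $p$-adic with uniformizer $\pi$, let $K$ be unramified of degree $a\geqslant3$, and let $2\leqslant m\leqslant a$. We identify $\F^{am}$ with $K^m$ and fix a generator $\sigma$ of the Galois group of $K\supset\F$. Then
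$$\Mat_{am}(\F)=\M_0\oplus\M_1\oplus\ldots\oplus\M_{a-1},$$
where $\M_j$ consists of the $\sigma^j$-semilinear maps. We have $\M_0=\C(K)$ and $\M_i\M_j\subseteq\M_{i+j}$, with indices modulo $a$. Define $\varphi\in\M_1$ on the standard basis by $\varphi e_i=e_{i+1}$ for $i<m$ and $\varphi e_m=\pi e_1$. Note that $\varphi^{am}=\pi^aI$, so $I-\varphi$ and $I-\varphi^a$ are invertible.

\begin{lem}\label{LemIrr}
The only $\varphi$-invariant $K$-subspaces are $0$ and $K^m$. Consequently, for every $K$-subspace $U\neq0$,
$$\dim_K(U+\varphi U+\ldots+\varphi^jU)\geqslant\min(m,\dim_KU+j).$$
\end{lem}

\begin{proof}
Let $\delta\in K$ be the determinant of a matrix of $\varphi$ on an invariant subspace of dimension $d$. Then $N_{K/\F}(\delta)^m=\pi^{ad}$, and taking valuations gives $m\mid d$. Hence the sum in the statement grows with $j$ until it equals $K^m$.
\end{proof}

Let $\mathcal S$ be the set of non-zero singular matrices $S\in\M_0$ with $S^2\in\F S$. These are the non-zero scalar multiples of the matrices of split type in $\M_0$.

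\begin{lem}\label{LemSplit}
Let $X_0=I-\varphi$. If $S,T\in\mathcal S$, then $S$ does not commute with $X_0TX_0^{-1}$.
\end{lem}

\begin{proof}
Suppose it does. Put $D=T\varphi-\varphi T$ and $R=D(I-\varphi^a)^{-1}\in\M_1$. Then
$$X_0TX_0^{-1}=T+DX_0^{-1}=(T+R\varphi^{a-1})+R+R\varphi+\ldots+R\varphi^{a-2},$$
and the summands on the right lie in $\M_0,\M_1,\ldots,\M_{a-1}$. So $S$ commutes with $R\varphi^j$ for $0\leqslant j\leqslant a-2$.

We can assume that $S$ is of split type and that $U=\ker S$ has $K$-dimension at least $m/2$. Then $\dim_KU+a-2\geqslant m$, so $U+\varphi U+\ldots+\varphi^{a-2}U=K^m$. Every $R\varphi^j$ with $j\leqslant a-2$ preserves $U$, and therefore $\im R\subseteq U$, that is, $SR=0$. It follows that $R\varphi^jS=SR\varphi^j=0$ for these $j$. Applying Lemma~\ref{LemIrr} to $\im S$, we get $\dim_K\ker R\geqslant m-1$. Thus $\dim_K\im D\leqslant1$.

The subspace $\ker T$ is not $\varphi$-invariant, so there is a vector $v$ with $Tv=0$ and $T\varphi v\neq0$. The vector $Dv=T\varphi v$ spans $\im D$, whence $\im D\subseteq\im T$. Now the equality $\varphi T=T\varphi-D$ shows that $\im T$ is $\varphi$-invariant, contrary to Lemma~\ref{LemIrr}.
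\end{proof}

\begin{proof}[Proof of Claim~\ref{ClaLocal}]
The matrices of norm one in $\mathcal S$ form a compact set. So Lemma~\ref{LemSplit} remains true for all $X$ in a neighborhood of $X_0$. For $b=a$ and $n=am$, the left-hand side of~\eqref{eqCount} is
$$\frac{m^2}{2a(m-1)}+\frac{\ell}{(\ell-1)a}.$$
If $m\leqslant a-1$, it is at most $\frac{(a-1)^2}{2a(a-2)}+\frac2a\leqslant\frac8{15}+\frac25<1$. If $m=a$, then $\ell=a$, and it is at most $\frac58+\frac14<1$. We choose $X$ in the neighborhood so that both $X$ and $X^{-1}$ satisfy the conclusion of Lemma~\ref{LemFieldType}. Then $X$ separates $K$ from itself.
\end{proof}

\section{Proof of Claim~\ref{ClaTwo}}

We take $X$ close to the identity and study the first-order part of the commutation relation. In case (ii), we put $k=\F$ and $K_0=K$. In case (i), all embeddings of $K$ in $\Mat_{2a}(\F)$ are conjugate, so we can assume $K_0\subset\Mat_{2a}(k)$. Let $\M\cong\Mat_2(K_0)$ be the centralizer of $K_0$ in $\Mat_{2a}(k)$, and let $\mathcal D$ be its orthogonal complement with respect to the trace form. Over $\overline k$, the field $K_0$ has two-dimensional eigenspaces $V_1,\ldots,V_a$. Then $\M$ spans the block-diagonal matrices, and $\mathcal D$ spans the matrices with zero diagonal blocks.

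We write $\kappa_i$ for the eigenvalue of $\kappa\in K_0$ on $V_i$. Since $K_0$ is minimal, the $\kappa_i$ are distinct unless $\kappa\in k$. Moreover,
\begin{equation}\label{eqSign}
\kappa_i+\kappa_j\neq0\qquad\mbox{if }\kappa\neq0\mbox{ and }i\neq j.
\end{equation}
Indeed, otherwise $\kappa\notin k$ and $\kappa^2\in k$, which contradicts $a\geqslant3$.

\begin{lem}\label{LemFirstOrder}
There is $Z\in\mathcal D$ such that the equations $[S,T]=0$ and $[S,[T,Z]]=0$ have no solution with $S,T\in\M\setminus k$.
\end{lem}

\begin{proof}
If $[S,T]=0$, then $[S,[T,Z]]=[T,[S,Z]]$, so $S$ and $T$ can be replaced by polynomials in them. We may thus assume that each of them is semisimple or has square zero.

1. Let one of them, say $S$, have square zero. Then $T\in K_0[S]$, so either $T=\nu S$ with $\nu\in K_0\setminus\{0\}$, or $T=\tau\in K_0\setminus k$. For $i\neq j$, the $(i,j)$ block of $[S,[T,Z]]$ is, respectively,
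$$-(\nu_i+\nu_j)S_iZ_{ij}S_j\qquad\mbox{or}\qquad(\tau_i-\tau_j)(S_iZ_{ij}-Z_{ij}S_j).$$
In both cases we get $S_iZ_{ij}S_j=0$, using~\eqref{eqSign} in the first. So $Z_{ij}$ maps the line $\im S_j$ into the line $\im S_i$. These are $a(a-1)$ independent linear conditions on $Z$, while the lines depend on $a$ parameters. A generic $Z$ admits no such solution.

2. Let $S$ and $T$ be semisimple, and choose a common eigenbasis in each $V_i$. Call two basis vectors from different blocks \textit{distant} if they have different $S$-eigenvalues and different $T$-eigenvalues. The equation $[S,[T,Z]]=0$ says that the entries of $Z$ at all distant pairs vanish.

We show that there is a distant pair between any two blocks $V_i$ and $V_j$. If $S$ or $T$ lies in $K_0$, then there are clearly at least two. Otherwise the eigenvalues on $V_i$ are $(s,t)$ and $(s',t')$, with $s\neq s'$ and $t\neq t'$. If there is no distant pair, then the eigenvalues on $V_j$ must be $(s,t')$ and $(s',t)$. Taking traces in $\Mat_2(K_0)$, we put $\kappa=2\tr(ST)-\tr(S)\tr(T)$. Then $\kappa_i=(s-s')(t-t')=-\kappa_j$, contrary to~\eqref{eqSign}.

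So there are at least $a(a-1)$ ordered distant pairs. The eigenlines depend on $2a$ parameters, and the set of distant pairs can take finitely many forms. Hence a generic $Z$ admits no solution with more than $2a$ ordered distant pairs. This proves the lemma for $a\geqslant4$.

3. In case (ii), we use the notation of Section~5 with $a=3$ and $m=2$, so that $\mathcal D=\M_1\oplus\M_2$. We choose a generic $Z=Z'+Z''$ with $Z'\in\M_1$ close to $\varphi$ and $Z''\in\M_2$ close to $\varphi^2$. By Lemma~\ref{LemIrr} and compactness, we can ensure that
\begin{equation}\label{eqIndep}
(v,Z'v)\mbox{ and }(Z'v,Z''v)\mbox{ are $K$-bases of $K^2$ for every }v\neq0.
\end{equation}
By steps 1 and 2, a solution is semisimple and has exactly one distant pair between any two blocks. In particular, $S,T\notin K$. As $K$ is Galois over $k$, the absolute Galois group of $K$ preserves each $V_i$, and it preserves the relation of being distant. So it fixes the eigenline of $V_1$ that occurs in the distant pair between $V_1$ and $V_2$. Hence $S$ and $T$ are diagonal in some $K$-basis $v_1,v_2$ of $K^2$, with diagonal entries $s_1,s_2$ and $t_1,t_2$.

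The existence of a distant pair gives $x,y\in\{1,2\}$ with $s_x\neq\sigma(s_y)$ and $t_x\neq\sigma(t_y)$. Both $[S,[T,Z']]$ and $[S,[T,Z'']]$ vanish. The first of these operators, applied to $v_y$, has $v_x$-coordinate $(s_x-\sigma(s_y))(t_x-\sigma(t_y))$ times that of $Z'v_y$. So the $v_x$-coordinate of $Z'v_y$ is zero. As $Z''$ is $\sigma^{-1}$-semilinear, the same computation shows that the $v_y$-coordinate of $Z''v_x$ is zero. If $x\neq y$, then $Z'v_y\in Kv_y$. If $x=y$, then $Z'v_x$ and $Z''v_x$ lie on one line. Both options contradict~\eqref{eqIndep}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{ClaTwo}]
Put $X=I+\varepsilon Z$, where $Z$ is given by Lemma~\ref{LemFirstOrder}. Here $\varepsilon$ is the variable in case (i) and a small non-zero element of $\F$ in case (ii). Suppose that $S,T\in\C(K)$ are non-scalar and that $S$ commutes with $XTX^{-1}$. Subtracting scalars and rescaling, we assume that $S$ and $T$ have trace zero and norm one. We have $XTX^{-1}=T-\varepsilon[T,Z]+O(\varepsilon^2)$. Taking the components of the commutation relation along $\M$ and $\mathcal D$, we get
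$$[S,T]=O(\varepsilon^2),\qquad[S,[T,Z]]=O(\varepsilon).$$
In case (i), we reduce modulo $\varepsilon$. In case (ii), if such $S,T$ exist for arbitrarily small $\varepsilon$, we pass to a convergent subsequence. Either way, we obtain a solution of the equations of Lemma~\ref{LemFirstOrder} in non-zero matrices of trace zero. Such matrices are non-scalar, a contradiction.
\end{proof}

All three claims, and hence Theorems~\ref{ThrSizes}--\ref{ThrGeneral}, are now proved.

\begin{remr}
Lemma~\ref{LemSplit} holds for $a=m=3$, but the inequality~\eqref{eqCount} fails there. So for $n=9$ our argument does not exclude commuting pairs in which one matrix generates a cubic field, and this size remains open.
\end{remr}

\bigskip

Several of our tools have precedents. The use of a maximal field in Theorem~\ref{ThrField}, the reduction in Lemma~\ref{LemLower} and the idea of a generic conjugation come from~\cite{Sh16}. The analysis of tame extensions in Theorem~\ref{ThrMu} follows~\cite{Mor}, and limits of commuting chains are used in~\cite{Sh18,Mor}. Irreducible semilinear maps also underlie the cyclic semifields of~\cite{JJ}. The last paragraph of the proof of Lemma~\ref{LemSplit} is a semilinear version of a known argument on commutators of rank one, see~\cite{CLR}.

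\end{document}
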